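\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title{Fundamental groups of linking systems in large rank}
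\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The twisted coefficient systems on a linking system $\Li$ are the modules over $\pi_1(|\Li|)$. We determine this group, at every prime $p$ and in all sufficiently large ranks, for the symmetric groups and for $GL_n(q)$ with $q\equiv1$ modulo $p$ (modulo $4$ if $p=2$). For $GL_n(q)$ and $p$ odd, it is a finite group built from linear or unitary groups in characteristic $2$, whatever the characteristic of $\F_q$. For $p=2$, it is a Schur cover of the arithmetic group $U_n(\Z[\zeta,\frac12])$. As a consequence, the fundamental group of the linking system of a finite group need not be residually finite.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $\Li$ its centric linking system at a prime $p$. Broto, Levi and Oliver \cite{BLO1} showed that $|\Li|$ and $BG$ have the same $p$-completion. Before completion, $|\Li|$ is much less understood. In \cite[III.7]{AKO}, Oliver asks about its cohomology with twisted coefficients and about its fundamental group $\pi_\Li=\pi_1(|\Li|)$. The second question comes before the first, because a coefficient system is a $\pi_\Li$-module. Molinier \cite{Mo} studies the first one for constrained fusion systems and for actions through a $p$-solvable group. These are the situations where the relevant quotients of $\pi_\Li$ can be read from the fusion system, by \cite{5a1} and \cite{5a2}.

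The group $\pi_\Li$ itself has mostly been computed in the presence of a tree or a building. Libman and Viruel \cite{LV} treat cases where it is an amalgam of finite groups, and further examples are due to Grodal and Oliver (unpublished). Chermak, Oliver and Shpectorov \cite{COS} proved that the Solomon linking systems are simply connected. In small rank, Kantor's $2$-adic buildings \cite{Ka} relate the $2$-local subgroups of $\Omega_7(3)$ to $\Omega_7(\Z[\frac12])$. We know of no earlier computation in unbounded rank for symmetric groups or for groups of Lie type in non-defining characteristic.

In this paper we make such computations. The symmetric groups can be recovered from their linking systems.

\begin{thmA}[see Theorem \ref{thm sym}]
Let $p$ be a prime and $\Li$ the centric linking system of $\Sigma_{pn}$ at $p$. For all sufficiently large $n$, $\pi_\Li\cong\Sigma_{pn}$. Equivalently, the poset of $p$-centric subgroups of $\Sigma_{pn}$ is simply connected.
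\end{thmA}

The general linear groups behave very differently. Let $p^a>1$ be the $p$-part of $q-1$ and let $\zeta\in\mathbb C$ be a root of unity of order $p^a$. For a commutative ring $R$ with involution, put $U_n(R)=\{g\in GL_n(R)\mid \bar g^{\,t}g=1\}$. The involutions below come from complex conjugation.

\begin{thmA}[see Theorem \ref{thm odd}]
Let $p$ be an odd prime dividing $q-1$ and $\Li$ the centric linking system of $GL_n(q)$ at $p$. For all sufficiently large $n$,
\[\pi_\Li\cong\{g\in U_n(\Z[\zeta]/2)\mid \det g\in\langle\zeta\rangle\}.\]
\end{thmA}

For instance, at $p=3$ the linking system of $GL_n(7)$ has fundamental group $GU_n(2)$. At the prime $2$ the answer is infinite.

\begin{thmA}[see Theorems \ref{thm two} and \ref{thm nrf}]
Let $q\equiv1\pmod4$ and let $\Li$ be the centric linking system of $GL_n(q)$ at $2$. Put $\Gamma=U_n(\Z[\zeta,\frac12])$. For all sufficiently large $n$, $H_2(\pi_\Li,\Z)=0$ and there is a central extension with finite kernel
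\[1\to H_2(\Gamma,\Z)\to\pi_\Li\to\Gamma\to1.\]
If moreover $q\equiv1\pmod{16}$, then $\pi_\Li$ is not residually finite. In particular it is not linear over any field.
\end{thmA}

These results describe all the coefficient systems on these linking systems. The $p$-solvable ones are only those which factor through the sign or the determinant (Remark \ref{rem solvable}). Our lower bounds on $n$ are not explicit, and we do not treat the other congruence classes of $q$.

The method is to consider all ranks at once. The groups $\pi_\Li$ are generated by monomial matrices and one Fourier matrix. From them we construct a category of ``corners'' of group elements, which becomes additive after a localization. This produces a ring from the linking systems, and the ring explains both $\Z[\zeta,\frac12]$ and $\Z[\zeta]/2$.

The same matrices are studied as quantum circuits. Bian and Selinger \cite{BiS} give a presentation of $U_n(\Z[i,\frac12])$, from which we deduce the case $q\equiv5\pmod 8$ in every rank (Remark \ref{rem five}). Generation theorems close to Proposition \ref{image} are proved in \cite{AG} for $p=2$ and in \cite{Ar} for $p\geq5$, and \cite{CH} contains a completeness theorem at $p=2$ of the same nature as Proposition \ref{kernel}. We do not use these last three papers. The categories of corners are constructions found in \cite{HS} and \cite{HK}, and the passage from a diagonal to a product is an argument of Fox \cite{Fo}. Complexes of frames for arithmetic unitary groups appear in \cite{Co}. The last part of Theorem C is modelled on Deligne's examples \cite{De}.

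\textbf{Organization.} Section \ref{sec background} collects the background. Section \ref{sec gen} gives generators of $\pi_\Li$ and some relations, and Section \ref{sec descent} reduces the problem to infinite rank. Symmetric groups are treated in Section \ref{sec sym} and general linear groups in Section \ref{sec lin}. Section \ref{sec example} contains the examples which are not residually finite.

\section{Background}\label{sec background}

\subsection{Linking systems and their fundamental groups}

We follow the terminology of \cite{AKO}. Let $G$ be a finite group, $S$ a Sylow $p$-subgroup and $\Fc=\Fc_S(G)$. A $p$-subgroup $P$ is \emph{$p$-centric} if $C_G(P)=Z(P)\times C'_G(P)$ with $C'_G(P)$ of order prime to $p$. This property passes to larger $p$-subgroups. The centric transporter category $\T$ has morphism sets $T_G(P,Q)=\{g\mid gPg^{-1}\leq Q\}$, and $\Li$ has morphism sets $T_G(P,Q)/C'_G(P)$. By \cite[Section 1]{BLO1},
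\begin{equation}\label{homology}
|\Li|\leftarrow|\T|\rightarrow BG\quad\text{are $\Zp$-homology equivalences.}
\end{equation}

Suppose that $S\leq M\leq G$ and that $M$ has a normal subgroup $T$ which is $p$-centric in $G$. We take as objects of $\Li$ the set $\h$ of all $p$-centric subgroups of $G$ contained in $M$. This changes $\Li$ only by an equivalence.

\begin{lemma}\label{symbols}
\begin{enumerate}[(a)]
\item The group $\pi_\Li$ is generated by symbols $[g]_P$, for $P\in\h$ and $g\in T_G(P,M)$, with the defining relations
\[[hg]_P=[h]_{gPg^{-1}}[g]_P,\qquad [g]_P=[g]_Q\ \ (P\leq Q),\qquad [c]_P=1\ \ (c\in C'_G(P)).\]
\item For $m\in M$, $[m]_P$ does not depend on $P$. This gives a homomorphism $M\to\pi_\Li$.
\item Let $\mathcal R\subseteq\h$ contain a $G$-conjugate of each $\Fc$-centric $\Fc$-radical subgroup, and assume that $[N_G(P):N_M(P)]$ is prime to $p$ for $P\in\mathcal R$. Then every morphism of $\Li$ is a composite of morphisms given by elements of $M$ and of restrictions of automorphisms of members of $\mathcal R$.
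\end{enumerate}
\end{lemma}

\begin{proof}
The poset $\h$ is contractible, via $P\leq PT\geq T$. Its nerve is a subcomplex of $|\Li|$ containing all the vertices, and collapsing it gives (a). For (b), $[m]_P=[m]_{PT}=[m]_T$. In (c), each member of $\mathcal R$ is $M$-conjugate to a fully normalized subgroup of $S$. So the statement holds in $\Fc$ by the Alperin--Goldschmidt theorem \cite[Theorem I.3.5]{AKO}, in which one fully normalized subgroup from each class suffices. Two lifts to $\Li$ of a morphism defined on $P$ differ by an element of $Z(P)\leq M$.
\end{proof}

\subsection{Families of groups}

\begin{definition}
A \emph{family} consists of groups $\Pi_I$, functorial for injections of finite sets $I$, with $\Pi_\emptyset=1$, and of natural homomorphisms $\Sigma_I\to\Pi_I$. We require that conjugation by $\sigma\in\Sigma_I$ is the automorphism induced by $\sigma$, and that the images of $\Pi_I$ and $\Pi_J$ in $\Pi_{I\sqcup J}$ commute.
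\end{definition}

We write $\Pi_n$ when $I=\{1,\dots,n\}$ and $\Pi_\infty=\operatorname{colim}\Pi_n$. Finite sets are tacitly embedded in $\{1,2,\dots\}$. The maps $\Pi_I\to\Pi_\infty$ need not be injective. We say that $x\in\Pi_\infty$ is \emph{confined} to a finite set $J$ if it commutes with all finitary permutations which fix $J$ pointwise. Elements coming from $\Pi_J$ are confined to $J$.

\begin{lemma}\label{confined}
If $x$ is confined to $J$ and to $J'$, it is confined to $J\cap J'$. If $x$ is confined to $J$, it commutes with the image of $\Pi_I$ whenever $I\cap J=\emptyset$. In particular, an element confined to two disjoint sets is central.
\end{lemma}

\begin{proof}
The pointwise stabilizers of $J$ and $J'$ generate that of $J\cap J'$. For the second statement, $x$ comes from some $\Pi_Y$. Conjugate it by a permutation which fixes $J$ pointwise and moves $Y$ off $I$.
\end{proof}

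\subsection{Unitary groups}

Let $\zeta$ have order $p^a$, with $a\geq1$, and $a\geq 2$ if $p=2$. Put $\omega=\zeta^{p^{a-1}}$, $\Oc=\Z[\zeta,\frac1p]$ and
\[R=\Oc\ \text{ if }p=2,\qquad R=\Oc/2=\Z[\zeta]/2\ \text{ if $p$ is odd.}\]
The ring $R$ is an \'etale quadratic extension of the subring $R^+$ fixed by the involution. If $x\in\Oc$ and $x\bar x=1$, then $x$ is a root of unity. Indeed, $x$ has valuation $0$ at the unique prime above $p$, so Kronecker's theorem applies.

\begin{proposition}\label{unitary}
Let $n\geq8$. Then $SU_n(R)$ is finitely presented and perfect.
\begin{enumerate}[(a)]
\item If $p$ is odd, $H_2(SU_n(R),\Z)=0$.
\item If $p=2$, then $H_2(SU_n(R),\Q)=0$, and the profinite completion of $SU_n(R)$ is $\prod_vSU_n(R_v)$, where $v$ runs over the maximal ideals of $R^+$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $p$ odd, $SU_n(R)$ is a product of groups $SL_n(2^d)$ or $SU_n(2^d)$; see \cite[Section 6.1]{GLS}. For $p=2$, it is a cocompact lattice in a simple $2$-adic group of rank at least $3$. So it is finitely presented \cite{BoS} and its rational homology vanishes in degree $2$ \cite{Ca}. Its congruence kernel is central \cite[Theorem 9.24]{PlR}. This kernel is then trivial by \cite{PrR}, because we have inverted a finite place at which the group is isotropic. With strong approximation \cite[Theorem 7.12]{PlR}, this gives the completion. The groups $SU_n(R_v)$ are topologically perfect, so $SU_n(R)$ has no non-trivial finite abelian quotient and is perfect.
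\end{proof}

\section{Generators and relations in $\pi_\Li$}\label{sec gen}

We treat two cases together. In each one we have groups $G_I\geq M_I=W\wr\Sigma_I$, a normal $p$-subgroup $D$ of $W$, $p$-subgroups $E_r\leq M_{\F_p^r}$ for $r\geq0$, and an element $f\in G_{\F_p}$ normalizing $E_1$.

\emph{Case (Sym).} Here $G_I=\Sigma_{\F_p\times I}$, $W=AGL_1(p)$ and $D$ is the subgroup of translations. The group $E_r$ consists of the translations of $\F_p\times\F_p^r$, and $f(x,j)=(j,x)$.

\emph{Case (Lin).} Here $G_I=GL_I(q)$, where $p^a$ is the $p$-part of $q-1$, and $W=D=\langle\zeta\rangle$. We fix a homomorphism $\Oc\to\F_q$, which identifies $D$ with the Sylow $p$-subgroup of $\F_q^\times$. On the basis $(e_j)_{j\in\F_p}$ of $\Oc^p$, put
\[Xe_j=e_{j+1},\qquad Ze_j=\omega^je_j,\qquad \tau e_j=e_{-j}.\]
Let $s=\operatorname{diag}(\omega^{j^2/2})$ if $p$ is odd and $s=\operatorname{diag}(1,i)$ if $p=2$. The Gauss sum $\gamma=\operatorname{tr}s$ satisfies $\gamma\bar\gamma=p$, and we set $f=\gamma^{-1}(\omega^{jk})_{j,k}\in U_p(\Oc)$. The group $E_r$ is generated by the scalars $D$ and by $X$ and $Z$ acting on each factor of $(\Oc^p)^{\otimes r}$. Direct computation gives
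\begin{equation}\label{rel}
fX=Zf,\qquad Xf=fZ^{-1},\qquad f^2=p\gamma^{-2}\tau,\qquad sfsfs=f\tau,
\end{equation}
where $p\gamma^{-2}$ is $\pm1$ for $p$ odd and $-i$ for $p=2$. For $p$ odd, let $d$ be a primitive root modulo $p$ and put $\mu e_j=e_{dj}$. The Galois automorphism $\omega\mapsto\omega^d$ sends $\gamma$ to $-\gamma$ and $f$ to $-f\mu$, so
\begin{equation}\label{relodd}
s^d(f\mu)s^d(f\mu)s^d=-f\mu\tau.
\end{equation}
All these matrices normalize $E_1$.

In both cases $M_I$ contains a Sylow $p$-subgroup of $G_I$, and $D^I$ is $p$-centric. Let $\h_I$, $\Li_I$ and $\Pi_I=\pi_{\Li_I}$ be as in Lemma \ref{symbols}.

\begin{lemma}\label{centralizers}
Let $P\in\h_I$. In case (Sym), $P$ has no fixed point and $C'_{G_I}(P)=1$. In case (Lin), $Z(P)$ spans the algebra of $I\times I$ matrices over $\F_q$ commuting with $P$.
\end{lemma}

\begin{proof}
Every $p$-element of $C_{G_I}(P)$ lies in $Z(P)$, so it is central in $C_{G_I}(P)$. In case (Sym), the number of fixed points is a multiple of $p$, and hence zero. The centralizer is then a product of groups $C_i\wr\Sigma_{m_i}$, where $C_i\neq1$ is a $p$-group, so all $m_i=1$. In case (Lin), it is a product of groups $GL_{m_i}(k_i)$, where $k_i$ is generated over $\F_q$ by its roots of unity of $p$-power order. Again all $m_i=1$, and $Z(P)$ is the product of these groups of roots of unity.
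\end{proof}

It follows that $P\times Q\in\h_{I\sqcup J}$ for $P\in\h_I$ and $Q\in\h_J$. So the maps $[g]_P\mapsto[g\oplus1]_{P\times D^J}$ make the groups $\Pi_I$ into a family. We write $f$ also for $[f]_{E_1}\in\Pi_{\F_p}$. When $p$ is odd, the scalar $-1$ lies in $C'_{G}(E_1)$. Hence \eqref{rel} and \eqref{relodd} hold in $\Pi_{\F_p}$ \emph{with the signs removed} for $p$ odd, and \eqref{rel} holds as written for $p=2$.

For $g\in\Pi_I$ and a finite set $J$, let $g\otimes J\in\Pi_{I\times J}$ and $J\otimes g\in\Pi_{J\times I}$ be the products of one copy of $g$ for each element of $J$. We use the same notation in the groups $G_I$.

\begin{lemma}\label{product}
Let $I=(\F_p\times J)\sqcup I'$ and $g=(f\otimes J)\oplus1\in G_I$. If $P\in\h_I$ is normalized by $g$ and lies in $(E_1\wr\Sigma_J)\times M_{I'}$, then $[g]_P=f\otimes J$ in $\Pi_I$.
\end{lemma}

\begin{proof}
The group $Q=E_1^J\times D^{I'}$ is normalized by $P$ and by $g$. Thus $[g]_P=[g]_{PQ}=[g]_Q=f\otimes J$.
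\end{proof}

A \emph{basic subgroup} is a wreath product $B=E_r\wr\F_p^{c_1}\wr\dots\wr\F_p^{c_t}$, with $r,t\geq0$, where $\F_p^c$ acts regularly on itself. Put $H_r=GL_{r+1}(p)$ in case (Sym) and $H_r=Sp_{2r}(p)$ in case (Lin).

\begin{theorem}[{\cite[Sections 2 and 4]{AF}, \cite[Section 2]{An}}]\label{radical}
Every $\Fc$-centric $\Fc$-radical subgroup of $G_I$ is conjugate to a block product $P=\prod B_i^{m_i}$ of pairwise non-conjugate basic subgroups. We have
\[\Out_\Fc(P)=\prod\Out_\Fc(B_i)\wr\Sigma_{m_i},\qquad \Out_\Fc(B)=H_r\times GL_{c_1}(p)\times\dots\times GL_{c_t}(p).\]
Here $H_r$ comes from the normalizer of $E_r$, acting diagonally on the copies of $E_r$, and the other factors come from permutations of $I$.
\end{theorem}

In case (Lin), the lists in \cite{AF} and \cite{An} also allow factors acting with a multiplicity, and factors whose center is larger than $D$. The former are not centric. The latter are not $\Fc$-radical, since a field automorphism gives a non-trivial element of $O_p(\Out_\Fc(P))$.

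\begin{proposition}\label{generation}
Every morphism of $\Li_I$ is a composite of morphisms given by elements of $M_I$ and of restrictions of the automorphisms in Lemma \ref{product}. Hence $\Pi_I$ is generated by $M_I$ and the copies of $f$.
\end{proposition}

\begin{proof}
For $r\geq1$, the normalizer of $E_r$ in $M_{\F_p^r}$ maps onto a maximal parabolic subgroup of $H_r$: the stabilizer of a line in case (Sym), and of a Lagrangian in case (Lin). The element $f\otimes\F_p^{r-1}$ maps outside this subgroup. For $r=0$, $W$ maps onto $H_0$. So Lemma \ref{symbols}(c) applies to the groups $P$ of Theorem \ref{radical}, and their automorphism groups are generated by $N_{M_I}(P)$ and elements $(f\otimes J)\oplus1$, where $\F_p\times J$ is the index set of a basic factor with $r\geq1$. That factor lies in $E_1\wr\Sigma_J$.
\end{proof}

Put $\Gamma_I=G_I$ in case (Sym), and $\Gamma_I=\{g\in U_I(R)\mid\det g\in D\}$ in case (Lin). For $p=2$, the latter group is $U_I(\Oc)$.

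\begin{proposition}\label{rho}
There is a morphism of families $\rho\colon\Pi_I\to\Gamma_I$ which is the identity on $M_I$ and sends $f$ to $f$. In case (Lin) with $p=2$, $\Li_I$ is the transporter category of $U_I(\Oc)$ with objects $\h_I$.
\end{proposition}

\begin{proof}
In case (Sym), put $\rho([g]_P)=g$ and use Lemma \ref{centralizers}. In case (Lin), let $U=U_I(\Oc)$ and $P,Q\in\h_I$. Since $p$ is invertible, the commutant of $P$ over $\Oc$ is a direct summand of the matrix algebra, and it reduces to the commutant over $\F_q$. By Lemma \ref{centralizers}, it is rationally spanned by $Z(P)$. The image of $\Oc[Z(P)]$ is a maximal order, so the commutant equals this image. It is therefore a product of rings $\Z[\zeta',\frac1p]$, with $\zeta'$ of $p$-power order, on which the adjoint is complex conjugation.

Thus $C_U(P)$ is a product of groups $\langle-1,\zeta'\rangle$. Its Sylow $p$-subgroup injects into $C_{G_I}(P)$, so it equals $Z(P)$. Its $p'$-part $C'_U(P)$ is trivial if $p=2$. If $p$ is odd, it consists of the matrices $1-2\epsilon$ with $\epsilon$ idempotent in the commutant. Hence reduction gives an injection
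\[T_U(P,Q)/C'_U(P)\longrightarrow T_{G_I}(P,Q)/C'_{G_I}(P),\]
which is surjective by Proposition \ref{generation}. As $C'_U(P)$ is trivial in $U_I(R)$, we obtain $\rho\colon\Pi_I\to U_I(R)$. Its image lies in $\Gamma_I$: for $p$ odd, $R^\times$ has odd order and $f^4=1$, so $f$ and the permutations have determinant $1$ in $R$.
\end{proof}

\begin{corollary}\label{tensor}
For $g\in\Pi_J$, we have in $\Pi_{\F_p\times J}$
\[(f\otimes J)(\F_p\otimes g)(f\otimes J)^{-1}=\begin{cases}\rho(g)\in\Sigma_{\F_p\times J}&\text{in case (Sym),}\\ \F_p\otimes g&\text{in case (Lin).}\end{cases}\]
\end{corollary}

\begin{proof}
The formula is true in $G_{\F_p\times J}$, and it is enough to check it in $\Pi_{\F_p\times J}$ on generators. For $g\in\Sigma_J$ it follows from the definition of a family. For $g\in W$ we may take $|J|=1$, and it is a relation in the normalizer of $E_1$. For $g=f$ we may take $J=\F_p$, and by Lemma \ref{product} it is a relation in the normalizer of $E_2$.
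\end{proof}

\section{Reduction to infinite rank}\label{sec descent}

\begin{lemma}\label{presentation}
Let $n\geq13$, and let $t=(n-1,n)$ and $t'=(n-2,n-1)$. In both cases, $\Gamma_n$ is generated by $\Gamma_{n-1}$ and $t$ with the defining relations
\[t^2=1,\qquad[t,\Gamma_{n-2}]=1,\qquad(tt')^3=1.\]
\end{lemma}

\begin{proof}
In case (Sym), consider the graph of injections $\F_p\to\F_p\times\{1,\dots,n\}$, adjacent when their images are disjoint. In case (Lin), consider the graph of unit vectors of $R^n$, adjacent when they are orthogonal. We claim that, for $n\geq11$, any five vertices have a common neighbour.

This is clear in case (Sym). In case (Lin), let $L$ be the orthogonal complement of the five vectors, with the $R^+$-quadratic form $x\mapsto\langle x,x\rangle$. It is a direct summand of $R^n$. Modulo a maximal ideal $v$ of $R^+$, it has dimension at least $2n-10>n$ in a non-degenerate quadratic space of dimension $2n$. So the form takes a unit value on $L_v$. Every unit of $R^+_v$ is a norm from $R_v$, so it takes the value $1$. This proves the claim for $p$ odd. For $p=2$, the form is positive at the real places, and isotropic at the dyadic place since its rank is at least $5$. So $L$ represents $1$, by the Hasse--Minkowski theorem and strong approximation for quadrics \cite[104:3]{OM}.

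The graph therefore has diameter at most $2$, and its fundamental group is generated by cycles of length at most $5$. Each of them is coned off by a common neighbour, so the flag complex is simply connected. In case (Lin), adjacent vertices are exchanged by an isometry, so $U_n(R)$ is transitive on vertices for $n\geq11$. So is $\Gamma_n$, after correcting the determinant. Thus in both cases, for $n\geq13$, $\Gamma_n$ is transitive on ordered simplices of dimension at most $2$. A vertex has stabilizer $\Gamma_{n-1}$ and an edge has stabilizer $\Gamma_{n-2}\times\langle t\rangle$. The lemma is now Brown's presentation \cite[Theorem 1]{Br}, the last relation coming from the orbit of triangles.
\end{proof}

\begin{proposition}\label{descent}
Assume that $\rho\colon\Pi_\infty\to\Gamma_\infty$ is surjective with central kernel. Then for all large $n$, $\rho\colon\Pi_n\to\Gamma_n$ is surjective and its kernel $K_n$ is central. Moreover $K_n$ is generated by the images of finitely many elements of a fixed $K_m$.
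\end{proposition}

\begin{proof}
The finitely generated group $\Gamma_{13}$ lies in $\rho(\Pi_n)$ for large $n$. By Lemma \ref{presentation}, $\Gamma_{13}$ and $\Sigma_n$ generate $\Gamma_n$. So we may fix $m\geq\max(13,p)$ such that $\Pi_n\to\Gamma_n$ is onto for $n\geq m-1$.

Let $N_n$ be the normal closure of the image of $K_m$ in $\Pi_n$. We show by induction on $n\geq m$ that $N_n=K_n$. If $N_{n-1}=K_{n-1}$, we obtain a homomorphism $\Gamma_{n-1}\to\Pi_n/N_n$. The relations of Lemma \ref{presentation} hold in $\Pi_n/N_n$, because $\Gamma_{n-2}=\rho(\Pi_{n-2})$. So it extends to a section $\Gamma_n\to\Pi_n/N_n$ of $\rho$. This section is onto, since $\Pi_{n-1}$ and $t$ generate $\Pi_n$ by Proposition \ref{generation}. Hence $N_n=K_n$.

As $\Pi_m$ is finitely generated and $\Gamma_m$ is finitely presented, $K_m$ is the normal closure of finitely many elements $k_i$. They are central in $\Pi_\infty$. So for large $n$ they commute in $\Pi_n$ with the image of the finitely generated group $\Pi_{m+p}$. Now $\Pi_n$ is generated by elements involving at most $p$ indices. Each of these is conjugated into the image of $\Pi_{m+p}$ by a permutation fixing $1,\dots,m$, and such a permutation commutes with the $k_i$. So the $k_i$ are central in $\Pi_n$, and they generate $K_n$.
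\end{proof}

\section{Symmetric groups}\label{sec sym}

\begin{theorem}\label{thm sym}
In case (Sym), $\rho\colon\Pi_n\to\Sigma_{pn}$ is an isomorphism for all large $n$.
\end{theorem}

\begin{proof}
For large $n$, the image of $\rho$ is primitive, because $f$ does not preserve the unique non-trivial block system of $M_n$. It contains a $p$-cycle and an odd permutation, so it is $\Sigma_{pn}$ by Jordan's theorem.

Let $k\in\Pi_J$ with $\rho(k)=1$. By Corollary \ref{tensor}, $\F_p\otimes k=1$. So one copy of $k$ is the inverse of a product of copies on other indices. By Lemma \ref{confined}, $k$ is central in $\Pi_\infty$. All its copies then coincide, and $k^p=1$ in $\Pi_\infty$.

By Proposition \ref{descent}, $K_n$ is a central subgroup of exponent dividing $p$ for large $n$. Consider the exact sequence of a central extension, with integer coefficients:
\begin{equation}\label{five}
H_2(\Pi_n)\to H_2(\Gamma_n)\to K_n\to H_1(\Pi_n)\to H_1(\Gamma_n).
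\end{equation}
Here $\Li=\T$. By \eqref{homology}, after localization at $p$ the first map is surjective and the last one is injective. So $K_n=1$.
\end{proof}

The nerve of $\T$ is the Borel construction of the poset of all $p$-centric subgroups. This gives the equivalent form in Theorem A.

\section{General linear groups}\label{sec lin}

From now on we are in case (Lin).

\subsection{The kernel in infinite rank}

Let $\mathcal G$ be the groupoid whose objects are the finite sets and whose morphisms $I\to J$ form the set $\operatorname{Bij}(I,J)\times_{\Sigma_I}\Pi_I$. It is symmetric monoidal for the disjoint union $\oplus$. We define two more categories with the same objects.
\begin{itemize}
\item A morphism $I\to J$ of $\Cc_0$ is a morphism $g\colon I\oplus I'\to J$ of $\mathcal G$, up to $g\sim g(1_I\oplus h')$.
\item A morphism $I\to J$ of $\Cc$ is a morphism $g\colon I\oplus I'\to J\oplus J'$ of $\mathcal G$, up to $g\sim(1_J\oplus h)g(1_I\oplus h')$ and $g\sim g\oplus1_Y$.
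\end{itemize}
Here $h,h'$ are morphisms of $\mathcal G$ and $Y$ is any finite set. To compose, one keeps the auxiliary sets of the two factors disjoint, extends both factors by identities, and composes in $\mathcal G$. One should think of a morphism of $\Cc$ as the $J\times I$ corner of $g$.

We have symmetric monoidal functors $\mathcal G\to\Cc_0\to\Cc$. The empty set is initial in $\Cc_0$ and is a zero object of $\Cc$. So subsets give inclusions $\iota$ in $\Cc_0$ and projections $\pr$ in $\Cc$. The definitions give the following criteria.
\begin{enumerate}[(i)]
\item An element $g\in\Pi_{I\oplus I'}$ fixes $\iota\colon I\to I\oplus I'$ in $\Cc_0$ if and only if it comes from $\Pi_{I'}$.
\item If $c,c'\colon I\to J\oplus J'$ in $\Cc_0$ satisfy $\pr_Jc=\pr_Jc'$ in $\Cc$, there are $Y$ and $h\in\Pi_{J'\oplus Y}$ such that $c'=hc$ as morphisms $I\to J\oplus J'\oplus Y$ of $\Cc_0$.
\end{enumerate}
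As in (ii), we omit the inclusions into larger targets.

\begin{proposition}\label{kernel}
The kernel of $\rho\colon\Pi_\infty\to\Gamma_\infty$ is central.
\end{proposition}

\begin{proof}
By Corollary \ref{tensor}, $f\otimes I$ is a natural automorphism of the functor $I\mapsto\F_p\times I$ on $\mathcal G$. It remains natural on $\Cc_0$ and $\Cc$, because its components on the auxiliary sets are absorbed by the equivalence relations. Let $\iota_j$ and $\pr_j$ refer to the block $\{j\}\times I$. We obtain natural transformations, compatible with $\oplus$,
\[u_I=(f\otimes I)\iota_0,\qquad v_I=\pr_0(f\otimes I),\qquad\lambda_I=\pr_0(f\otimes I)\iota_0.\]
The first is defined on $\Cc_0$ and the others on $\Cc$. Since $Z$ is trivial on the index $0$, \eqref{rel} gives
\begin{equation}\label{counit}
(X\otimes I)u_I=u_I,\qquad\pr_ju_I=\lambda_I=v_I\iota_j\quad(j\in\F_p).
\end{equation}

\underline{Step 1: inverting $\lambda$ gives a category of matrices.}
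Since $\lambda$ is a natural endomorphism of the identity, we can form the category $\mathcal A$ of fractions $\lambda^{-N}c$. Two morphisms $c,c'$ of $\Cc$ agree in $\mathcal A$ if and only if $\lambda^Nc=\lambda^Nc'$ for some $N$. The sum $\oplus$ extends to $\mathcal A$ by taking common denominators.

Let $\delta_I\colon I\to I\oplus I$ be $\lambda^{-1}u_I$ followed by the projection on the blocks $0$ and $1$. It is natural and compatible with $\oplus$, and both its projections are the identity. For $c\colon I\to J\oplus J'$ we get
\[(\pr_Jc\oplus\pr_{J'}c)\,\delta_I=(\pr_J\oplus\pr_{J'})\,\delta_{J\oplus J'}\,c=c.\]
Conversely, $(c_1\oplus c_2)\delta_I$ has projections $c_1$ and $c_2$. So $\oplus$ is a product in $\mathcal A$. The dual argument with $v$ shows that it is a coproduct. Therefore $\mathcal A$ has biproducts, and its morphisms are the matrices over the semiring $\Lambda$ of endomorphisms of a point.

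\underline{Step 2: the entries satisfy the relations of $R$.}
In $\Lambda$, the element $\lambda$ is central and invertible. Elements of $M_I$ have their usual matrices. By \eqref{counit} and $fX=Zf$, the matrix of $f$ is $\lambda(\omega^{jk})$. The $(0,1)$-entry of $f^2$ is zero by \eqref{rel}, so $\sum_j\omega^j=0$. Thus $1$ has an additive inverse, $\Lambda$ is a ring, and we have a homomorphism $\Z[\zeta]\to\Lambda$.

The $(0,0)$-entry of $sfsfs=f\tau$ gives $\lambda^2\gamma=\lambda$. So $\lambda=\gamma^{-1}$, and the homomorphism extends to $\Oc=\Z[\zeta,\gamma^{-1}]$. If $p$ is odd, \eqref{relodd} holds in $\Pi_{\F_p}$ without its sign, and its $(0,0)$-entry gives $-\lambda^2\gamma=\lambda$. So $2=0$ in $\Lambda$.

For every $p$ we thus have a homomorphism $R\to\Lambda$. By Proposition \ref{generation}, it sends $\rho(g)$ to the matrix of $g$ for all $g\in\Pi_I$. Now fix $k\in\Pi_I$ with $\rho(k)=1$. Then $k=1$ in $\mathcal A$, that is, $k\lambda^N=\lambda^N$ in $\Cc$ for some $N$.

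\underline{Step 3: reduction to $N=1$.}
We write $k_x$ for the copy of $k$ on a block $\{x\}\times I$. We claim that there are a finite set $Y$ and an element $h\in\Pi_{(\{0\}\times I)\oplus Y}$ such that
\begin{equation}\label{catalyst}
k_1u_I=hu_I\colon I\longrightarrow(\F_p\times I)\oplus Y\quad\text{in }\Cc_0.
\end{equation}

Let $B=\F_p^N$ and let $w\colon I\to B\times I$ be the $N$-fold iterate of $u$. It is natural in $I$, and $\pr_xw=\lambda^N$ for all $x\in B$. Hence $\pr_xk_xw=\pr_xw$. By (ii), there are a finite set $Y_0$ and elements $h^x\in\Pi_{((B\smallsetminus\{x\})\times I)\oplus Y_0}$ with $k_xw=h^xw$. Consider
\[z=(\F_p\otimes w)\,u_I=u_{B\times I}\,w\colon I\longrightarrow\F_p\times B\times I,\]
and place all the $h^x$ on $(\{0\}\times B\times I)\oplus Y_0$. The first expression for $z$ gives $k_{(0,x)}z=h^xz$.

By the second expression and \eqref{counit}, $z$ is fixed by the permutation which cyclically shifts the blocks $\{(j,x)\}\times I$, $j\in\F_p$, for one given $x$. This permutation commutes with $h^x$ and conjugates $k_{(0,x)}$ to $k_{(1,x)}$. So $k_{(1,x)}z=h^xz$. Every $k_{(1,x)}$ commutes with every $h^{x'}$, so
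\[\Big(\prod_{x\in B}k_{(1,x)}\Big)z=h'z,\]
where $h'$ is a product of the $h^x$. By naturality of $w$, the left side is $(\F_p\otimes w)k_1u_I$. Write $w=g\iota_0$ with $g\in\Pi_{B\times I}$, and apply $(\F_p\otimes g)^{-1}$ to both sides. We obtain \eqref{catalyst} with $h=g_0^{-1}h'g_0$, where $g_0$ is the copy of $g$ on $\{0\}\times B\times I$. Here $\F_p\times I$ is identified with $\F_p\times\{0\}\times I$, and $Y$ consists of all the other indices.

\underline{Step 4: conclusion.}
The element $b=h^{-1}k_1$ fixes $u_I$. Now $Z\otimes I$ is trivial on block $0$ and on $Y$, and it is a scalar on block $1$. Scalars are central in $\Pi_I$ by Proposition \ref{generation}, so $b$ commutes with $Z\otimes I$. Hence $b$ fixes $(Z\otimes I)^ju_I=(f\otimes I)\iota_j$ for every $j$.

By (i), $b'=(f\otimes I)^{-1}b(f\otimes I)$ is confined to the complement of block $j$ in $(\F_p\times I)\oplus Y$, for every $j$. By Lemma \ref{confined}, $b'$ is confined to $Y$ and commutes with $f\otimes I$ in $\Pi_\infty$. So $b=b'$ there. Then $k_1=hb$ is confined to $(\{0\}\times I)\oplus Y$. It is also confined to $\{1\}\times I$, so it is central.
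\end{proof}

\subsection{The image in infinite rank}

\begin{proposition}\label{image}
The homomorphism $\rho\colon\Pi_\infty\to\Gamma_\infty$ is surjective.
\end{proposition}

\begin{proof}
Let $\Delta$ be the image. We first prove that $\Delta$ is transitive on unit vectors. The $\Delta$-orbits of finitely supported vectors form a commutative monoid $\mathcal M$, in which one adds representatives with disjoint supports. Write $[x]$ for the orbit of $xe_1$, where $x\in R$. Multiplication of vectors by $\gamma^{-1}$ is an endomorphism of $\mathcal M$, and applying $f$ gives $[x]=p[\gamma^{-1}x]$. So multiplication by $p$ is bijective on $\mathcal M$. Applying $f$ to an arbitrary vector $(x_l)_{l\in\F_p}$ then gives
\begin{equation}\label{parseval}
\sum_j\Big[\sum_l\omega^{jl}x_l\Big]=p\sum_l[x_l].
\end{equation}

\underline{Step 1: the group completion.}
Let $Q(x)$ be the image of $[x]$ in the group completion of $\mathcal M$. Fix $x,y,z\in R$ and put $\Sigma=Q(x)+Q(y)+Q(z)$. Consider $Q(\omega^{j_1}x+\omega^{j_2}y+\omega^{j_3}z)$ as a function on the plane $\F_p^3/\langle(1,1,1)\rangle$. By \eqref{parseval}, its sum over the line spanned by $(0,1,l)$, for $l\neq0,1$, is $p\Sigma$. Its sum over the line spanned by $(1,0,0)$ is $p(Q(x)+Q(y+z))$, and similarly for the other two axes. Its sum over the plane is $p^2\Sigma$. Adding the sums over these $p+1$ lines and dividing by $p$, we find
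\[Q(x+y+z)=Q(x+y)+Q(y+z)+Q(x+z)-\Sigma.\]

So $Q(x+y)-Q(x)-Q(y)$ is biadditive. It is symmetric and invariant under $(x,y)\mapsto(\zeta x,\zeta y)$. Hence it equals $\beta(x\bar y)$ for an additive map $\beta$ with $\beta(\bar x)=\beta(x)$. The element $\theta=(1-\omega)^{-1}\in R$ satisfies $\theta+\bar\theta=1$, so $Q(x)-\beta(\theta x\bar x)$ is additive. This function is invariant under $\omega$, and $1-\omega$ is a unit, so it vanishes. Thus the class of a vector in the group completion depends only on its norm.

\underline{Step 2: cancellation.}
Let $m_1,m_2\in\mathcal M$ be orbits of unit vectors. By Step 1, $m_1+m=m_2+m$ for some $m\in\mathcal M$. Consider the set of $x\in R$ such that $[x]$ is a summand of a multiple of $m_1$. It is closed under addition by \eqref{parseval}, and under multiplication by $\zeta$ and by $\gamma^{-1}$. These two elements generate $R$ as a semiring, so the set is an ideal. It contains the entries of a unit vector, so it is $R$. The same holds for $m_2$.

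Hence $m$ is a summand of $Nm_1$ and of $Nm_2$ for some $N$, and $m_1+Nm_i=m_2+Nm_i$ for $i=1,2$. For $p^e\geq2N$ we deduce
\[p^em_1=Nm_1+(p^e-N)m_2=p^em_2,\]
so $m_1=m_2$. This proves transitivity.

\underline{Step 3: conclusion.}
Let $x,x'\in U_n(R)$. Apply transitivity to the columns of $x$ one after the other, each time on the complement of the indices already treated. We find an element $x\oplus y\in\Delta$, and likewise $x'\oplus y'\in\Delta$. After conjugation by a permutation, $y$ and $y'$ involve disjoint sets of indices. So $[x,x']\in\Delta$. By Proposition \ref{unitary}, $\Delta$ contains $SU_n(R)$ for all $n$. It also contains $D$, so $\Delta=\Gamma_\infty$.
\end{proof}

\subsection{The central extension}

By Propositions \ref{descent}, \ref{kernel} and \ref{image}, $\Pi_n$ is a central extension of $\Gamma_n$ for large $n$. It remains to compute $K_n$ from \eqref{five}.

\begin{lemma}\label{H1}
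For $n\geq p$, the determinant induces an isomorphism $H_1(\Pi_n,\Z)\cong D$.
\end{lemma}

\begin{proof}
It is enough to show that the cyclic subgroup $A\leq H_1(\Pi_n,\Z)$ generated by the diagonal matrices contains a transposition and $f$. The last relation of \eqref{rel} gives $f\equiv\tau$ modulo $A$. For $p=2$, the transposition $X$ is conjugate to $Z$, so it lies in $A$. For $p$ odd, \eqref{relodd} gives $f\mu\equiv\tau$, so the odd permutation $\mu$ lies in $A$. In both cases $A$ contains all permutations, and hence $f$.
\end{proof}

\begin{theorem}\label{thm odd}
If $p$ is odd, $\rho\colon\Pi_n\to\Gamma_n$ is an isomorphism for all large $n$.
\end{theorem}

\begin{proof}
We have $\Gamma_n=SU_n(R)\rtimes D$ with $D$ cyclic, so $H_2(\Gamma_n,\Z)=0$ by Proposition \ref{unitary}. By Lemma \ref{H1}, the last map of \eqref{five} is injective. So $K_n=1$.
\end{proof}

\begin{lemma}\label{H2}
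If $p=2$ and $n\geq5$, then $H_2(|\Li_n|,\Z)=0$.
\end{lemma}

\begin{proof}
We have $H_2(GL_n(q),\Z)=0$, since $SL_n(q)$ is perfect with trivial multiplier and the quotient is cyclic. By \eqref{homology}, it remains to prove the lemma with coefficients in $\Z[\frac12]$, which we use in the rest of the proof.

Let $U=U_n(\Oc)$ and let $\Xc$ be the poset of $U$-conjugates of members of $\h_n$. By Proposition \ref{rho}, $|\Li_n|$ is equivalent to the Borel construction $|\Xc|_{hU}$. Build $\Xc$ by adding subgroups in decreasing order of size. Adding $P$ cones off $\Xc_{>P}$. Take $P$ fully normalized and put $O=N_U(P)/P=\Out_\Fc(P)$. The map $Q\mapsto N_Q(P)$ retracts $\Xc_{>P}$ equivariantly onto the poset $\mathcal S$ of non-trivial $2$-subgroups of $O$. So the class of $P$ contributes the relative homology $H_*(BO,|\mathcal S|_{hO})$, and we must show that it vanishes in degree $2$.

If $O_2(O)\neq1$, then $\mathcal S$ is contractible. Otherwise Theorem \ref{radical} shows that $O$ is built from groups $Sp_{2r}(2)$, $GL_c(2)$ and $\Sigma_m$ by products and wreath products. These groups have self-normalizing Sylow $2$-subgroups, and their abelianizations and Schur multipliers are $2$-groups \cite{GLS}. The same is then true of $O$. In particular $H_2(BO)=0$, and it suffices to prove that $H_1(|\mathcal S|_{hO})=0$.

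The space $|\mathcal S|_{hO}$ is equivalent to the nerve of the transporter category of $O$ on the non-trivial subgroups of a Sylow $2$-subgroup $T$. By Alperin's fusion theorem \cite{Al}, each morphism is a composite of restrictions of automorphisms given by $2$-elements and by elements of $N_O(T)=T$. So the fundamental group is generated by $2$-elements, as required.
\end{proof}

\begin{theorem}\label{thm two}
If $p=2$, then for all large $n$ we have $H_2(\Pi_n,\Z)=0$, and $\rho\colon\Pi_n\to U_n(\Oc)$ is a central extension whose kernel is the finite group $H_2(U_n(\Oc),\Z)$.
\end{theorem}

\begin{proof}
The group $H_2(\Pi_n,\Z)$ is a quotient of $H_2(|\Li_n|,\Z)=0$. By Lemma \ref{H1} and \eqref{five}, $K_n\cong H_2(\Gamma_n,\Z)$. This group is finite by Proposition \ref{unitary}.
\end{proof}

\begin{remark}\label{rem solvable}
Let $n$ be large and let $\Pi_n^0$ be the kernel of the determinant. The quotient $\Pi_n/[\Pi_n^0,\Pi_n^0]$ is a central extension of the cyclic group $D$, so it is abelian. Hence $\Pi_n^0$ is perfect by Lemma \ref{H1}. It follows that every finite $p$-solvable quotient of $\Pi_n$ is a quotient of $D$: for $p=2$ such a quotient is solvable, and for $p$ odd the simple factors of $SU_n(R)$ have order divisible by $p$.

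If $p=2$ and $n$ is odd, the scalars give $\Pi_n=D\times\Pi_n^0$. Then $H_2(\Pi_n^0,\Z)=0$, so $\Pi_n^0$ is the universal central extension of $SU_n(\Z[\zeta,\frac12])$.
\end{remark}

\begin{remark}\label{rem five}
If $q\equiv5\pmod8$, then $\Pi_n\cong U_n(\Z[i,\frac12])$ for every $n$. Indeed, the generators in the presentation of \cite{BiS} are monomial matrices and the copies of $f$. Each relation in \cite[Figure 1]{BiS} holds in $M_n$, or in the normalizer of $E_1$, or follows from the definition of a family, or is the case $g=f$ of Corollary \ref{tensor}. So $\rho$ has a section, which is onto by Proposition \ref{generation}.
\end{remark}

\section{An example: fundamental groups which are not residually finite}\label{sec example}

Let $p=2$ and $a\geq4$. We detect the extension of Theorem \ref{thm two} on elements of order $5$. Let $\xi$ be a primitive fifth root of unity and $V=\operatorname{Spec}\Oc[\xi,\frac15]$. For $j\in\F_5^\times$, let $\sigma_j$ fix $\zeta$ and send $\xi$ to $\xi^j$. Let $\kappa$ denote complex conjugation.

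\begin{lemma}\label{class}
There is a non-zero class in $\Pic(V)/5$ on which $\sigma_j$ acts by $j^{-1}$ and $\kappa$ acts by $-1$.
\end{lemma}

\begin{proof}
Let $\eta\in\Z_5$ be the square root of $-1$ congruent to $2$. Let $\chi$ be the product of the Teichm\"uller character modulo $5$ and the even character modulo $16$ sending $3$ to $\eta$. It is odd of conductor $80$, and
\[B_{1,\chi}=-\tfrac12\sum_{0<j<40}\chi(j)=-4+2\eta\equiv0\pmod5.\]
By Mazur and Wiles \cite[Theorem 2]{MW}, the $\chi^{-1}$-component of the $5$-class group of $\Q(\zeta,\xi)$ has order $|B_{1,\chi}|_5^{-1}$, so it is non-zero. The primes above $2$, and those above $5$, are fixed by the corresponding inertia groups, on which $\chi$ is non-trivial. So inverting them does not change this component.
\end{proof}

\begin{lemma}\label{two elements}
Let $n\geq5$. There are homomorphisms $x,y\colon C_5\to SU_n(\Oc)$ which are conjugate in $\prod_vSU_n(\Oc_v)$, and a class $c\in H^2(\Gamma_n,\F_5)$, such that $x^*c\neq0$ and $y^*c=0$.
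\end{lemma}

\begin{proof}
Let $y$ be the regular representation on $\Oc^5=\Oc[C_5]\subset\Q(\zeta)\times\Q(\zeta,\xi)$. Represent the class of Lemma \ref{class} by an ideal $\mathfrak a$ prime to $10$, and choose a corresponding finite id\`ele $\alpha$, trivial above $2$ and $5$. Put
\[\beta=\big(1,\alpha^{(1-\sigma_2)(1-\kappa)}\big),\qquad\mathfrak b=\mathfrak a^{(1-\sigma_2)(1-\kappa)}.\]
Multiplication by $\beta$ is an ad\`elic point of $SU_5$ which commutes with $y$. By strong approximation, $\beta=gh$ with $g$ a rational point and $h\in\prod_vSU_5(\Oc_v)$. Then $x=g^{-1}yg=hyh^{-1}$ takes its values in $SU_5(\Oc)$. After inverting $5$, the $C_5$-module defined by $x$ is $\Oc[\frac15]\oplus\mathfrak b$. We extend $x$ and $y$ to $\Oc^n$ by the identity.

Let $\Gamma_n$ act on the trivial bundle of rank $n$ over $V$ by its matrices, and take the equivariant \'etale Chern classes modulo $5$ \cite{Gr}. We identify $\mu_5$ with $\F_5$ using $\xi$. As $\Gamma_n$ acts trivially on $V$, these classes lie in $H^*(V,\F_5)\otimes H^*(\Gamma_n,\F_5)$. Let $\nu$ be the component of $c_1^2-2c_2$ of bidegree $(2,2)$.

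Restricted along $x$, the bundle is the sum of a trivial bundle and the line bundles $\sigma_j\mathfrak b$, on which the generator of $C_5$ acts by $\xi^j$. The first Chern class of the character $\xi$ is $t+t'$, where $t$ generates $H^2(C_5,\F_5)$ and $t'$ has bidegree $(1,1)$, so that $t'^2=0$. Therefore
\[x^*\nu=2\sum_jj\,c_1(\sigma_j\mathfrak b)\otimes t,\qquad y^*\nu=0.\]
By Lemma \ref{class}, $\sum_jj[\sigma_j\mathfrak b]=4[\mathfrak b]\neq0$ in $\Pic(V)/5$. This group injects into $H^2(V,\mu_5)$ by the Kummer sequence, so $x^*\nu\neq0$. We obtain $c$ by applying a suitable linear form on $H^2(V,\F_5)$ to $\nu$.
\end{proof}

\begin{theorem}\label{thm nrf}
Let $q\equiv1\pmod{16}$. For all large $n$, the fundamental group of the centric linking system of $GL_n(q)$ at $2$ is not residually finite, and is not linear over any field.
\end{theorem}

\begin{proof}
By Lemma \ref{H1} and Theorem \ref{thm two}, $H^2(\Pi_n,\F_5)=0$. So the class $c$ of Lemma \ref{two elements} is the image of the class of the extension $\Pi_n\to\Gamma_n$ under a homomorphism $K_n\to\F_5$.

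Suppose that $\Pi_n$ is residually finite. As $K_n$ is finite, there is a normal subgroup $N$ of finite index with $N\cap K_n=1$. The extension, and hence $c$, is then pulled back from the finite quotient $\Pi_n/NK_n$ of $\Gamma_n$. By Proposition \ref{unitary}(b), $x$ and $y$ become conjugate in this quotient. So $x^*c=y^*c$, a contradiction. Finally, finitely generated linear groups are residually finite by Mal'cev's theorem.
\end{proof}

\end{document}
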